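\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{hyp}[lem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rk}{\operatorname{rk}}

\title[A Hasse--Minkowski theorem for real function fields]{A Hasse--Minkowski theorem for real function fields of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
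Let $F$ be a real function field in $d$ variables over $\R$. We prove that a quadratic form over $F$ of dimension at least $4^d$ is isotropic if its Witt index is at least $2d+1$ at every discrete valuation with real residue field. The number $2d+1$ cannot be replaced by a constant. For forms of large signature with good reduction along the real locus, we determine the Witt index exactly, in terms of real vector bundles. The proof patches approximate local solutions after making them mutually orthogonal.
\end{abstract}

\maketitle

\section{Introduction}

The Hasse--Minkowski theorem has good analogs for function fields of curves. Witt \cite{Witt} proved one for real curves. Harbater, Hartmann and Krashen used patching to prove one for curves over complete discretely valued fields (\cite{HHK}, Theorem~4.2), and Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS} recast it in terms of discrete valuations. In the setting of \cite{HHK}, the Witt index of a form differs from the least local Witt index by at most one (\cite{HHK}, Corollary~4.3). In higher dimension the local-global principle for isotropy fails \cite{AS}, and one may ask how large the discrepancy can be.

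Over a nonreal function field in $d$ variables over $\R$, this question disappears for large forms, since they are all isotropic \cite{EL}. The sharp bound $2^d$ on the $u$-invariant is due to Benoist \cite{Ben} for $d=2$ and to Beraldo \cite{Ber} in general. A real field, on the other hand, has anisotropic forms of every dimension. The theorem of Br\"ocker and Prestel (\cite{Bro}, \cite{Pre}) decides by local conditions whether some \emph{multiple} of a form is isotropic; see \cite{AB} for recent work on such forms over curves. That theory sees a form only modulo torsion in the Witt ring, and the bounds on the dimension of anisotropic torsion forms are exponential in $d$.

Here we show that for large forms the discrepancy is at most linear in $d$, and that it is unbounded as $d$ grows. As in \cite{HHK}, we begin with solutions over complete local rings of a regular model. In place of a factorization theorem, we use the fact that mutually orthogonal vectors can be added without creating cross terms. Each stratum of the model then costs one dimension.

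These results fall short of the main questions raised by \cite{HHK}. They compute no new $u$-invariant and give no period-index bound. In particular, they do not decide whether $u(k(t))$ is finite when the finite extensions of $k$ have bounded $u$-invariant. We also do not claim that the constants $4^d$ and $2d+1$ are optimal.

\subsection{Results on arbitrary forms}
All fields have characteristic zero, and all forms are regular. We write $i_W$ for the Witt index.

\begin{dfn}
A valuation is \emph{real} if its residue field is (formally) real. The \emph{local index} $\iota(q)$ of a form $q$ over a real field $F$ is the least Witt index of $q$ over the real closures of $F$ and over the completions $F_v$ at the real discrete valuations $v$.
\end{dfn}

Clearly $i_W(q)\le\iota(q)$. Our main result is the following.

\begin{thm*}[Corollaries~\ref{index} and~\ref{reals}]
Let $F$ be a real field that is finitely generated of transcendence degree $d\ge1$ over $\R$, and let $q$ be a form over $F$.
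\begin{enumerate}
\item If $\dim q\ge 4^d$ and $i_W(q_{F_v})\ge 2d+1$ for every real discrete valuation $v$, then $q$ is isotropic.
\item If the anisotropic part of $q$ has dimension at least $4^d$, then $\iota(q)-2d\le i_W(q)\le\iota(q)$.
\end{enumerate}
\end{thm*}

Nothing is assumed about the ramification of $q$, or about valuations that are not real. The same statements hold for function fields over $\R((t))$, with $d+1$ in place of $d$.

The main step needs no lower bound on $\dim q$. It says that a form with $\iota(q)\ge 2d+1$ represents a totally positive element (Theorem~\ref{positive}). By scaling, it then represents an element with the same signs as any given $e\in F^\times$. This step also applies to all finitely generated real fields.

\subsection{Results on forms with good reduction}
Let $X$ be a smooth projective model of $F$. A form that is nondegenerate along $X(\R)$ has a negative bundle $E^-$ on $X(\R)$. We show in Theorem~\ref{formula} that if the signature is large, then $i_W(q)$ is the largest rank of a subbundle of $E^-$ that is algebraic, allowing birational modifications of $X$. Combined with the Hurwitz--Radon matrices, this gives a lower bound for the discrepancy.

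\begin{thm*}[Theorem~\ref{unbounded}]
Let $d=2^s+1$ with $s\ge1$. There is a real function field in $d$ variables over $\R$ with the following property. In every sufficiently large dimension it has an anisotropic form whose Witt index is at least $2s$ over the henselization at every nontrivial valuation.
\end{thm*}

Obstructions coming from non-algebraic classes on the real locus are familiar in real algebraic geometry; see \cite{Ben} and \cite{BW}. The comparison of two algebraically equivalent fibers in our example is a device from \cite{Kuc}.

\subsection{Organization of the paper}
Section~\ref{sec:bounded} provides a substitute for partitions of unity and for nowhere vanishing sections. Section~\ref{sec:patching} contains the patching argument. The main theorem is deduced in Section~\ref{sec:forms}, and forms with good reduction are treated in Section~\ref{sec:good}.

\section{Bounded elements}\label{sec:bounded}

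Throughout this section $F$ is a real field. An element $f\in F$ is \emph{bounded} if there is an integer $C$ with $|f|\le C$ at every ordering of $F$. The bounded elements form a ring, the real holomorphy ring of $F$ (see \cite{Bec}). If $\mc Y$ is a set of orderings, we call $b\in F$ a \emph{positive unit on $\mc Y$} if there is a positive integer $C$ with $1/C\le b\le C$ at every ordering in $\mc Y$.

\begin{dfn}
A \emph{bounded model} of $F$ is an excellent subring $A\subset F$ of finite Krull dimension that contains $\Q$, consists of bounded elements, and has fraction field $F$.
\end{dfn}

\begin{ex}\label{models}
Let $T$ be $\Q$, $\R$ or $\R[[t]]$. Suppose that $F$ is generated by $f_1,\dots,f_r$ over the fraction field of $T$, and has transcendence degree $d$ over it. Put $f_0=1$ and $\sigma=\sum f_i^2$. The elements of $T$ are bounded, and so are the elements $f_if_j/\sigma$. Hence $T[f_if_j/\sigma]$ is a bounded model of $F$. Its dimension is at most $d+\dim T$.
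\end{ex}

\begin{lem}\label{modify}
Let $A$ be a bounded model of $F$ of dimension at most $n$.
\begin{enumerate}
\item[(a)] Adjoining finitely many bounded elements to $A$ yields a bounded model of dimension at most $n$.
\item[(b)] If $0\ne\delta\in A$, there is a regular bounded model $A'\supset A$ of dimension at most $n$ on which the support of the divisor of $\delta$ has strict normal crossings.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the dimension inequality (\cite{Mat}, Theorem~15.5).

For (b), we use resolution of singularities for excellent $\Q$-schemes \cite{Tem}. It gives a projective birational morphism $Y\to\Spec A$, with $Y$ regular and integral, such that the divisor of $\delta$ on $Y$ is as required. Embed $Y$ in $\PP^r_A$, let $(f_0:\dots:f_r)$ be its generic point, and put $\sigma=\sum f_i^2\neq0$. The open subscheme of $Y$ on which the sum of the squares of the coordinates does not vanish is the spectrum of $A'=A[f_if_j/\sigma]$. Now apply (a).
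\end{proof}

\begin{lem}\label{partition}
Let $\mc Y_1,\dots,\mc Y_r$ be sets of orderings, and let $b_i$ be a positive unit on $\mc Y_i$. Then there are $h_i\in F$ such that $\sum b_ih_i^2$ is a positive unit on $\bigcup\mc Y_i$.
\end{lem}

\begin{proof}
Put $\beta_i=b_i/(1+b_i^2)^2$. Then $|\beta_i|\le 1$ at every ordering, and there is a rational $\eta>0$ such that $\beta_i\ge\eta$ on $\mc Y_i$ for all $i$. With $h_i=(1+\beta_i)^m/(1+b_i^2)$ we have
\[\sum b_ih_i^2=\sum\beta_i(1+\beta_i)^{2m}.\]
Every term on the right lies between $-1$ and $4^m$. At an ordering in $\bigcup\mc Y_i$, some term is at least $\eta(1+\eta)^{2m}$. This exceeds $r+1$ for large $m$.
\end{proof}

\begin{lem}\label{unimodular}
Suppose that $F$ has a bounded model of dimension at most $n$. If $W\subset F^c$ is a subspace of dimension greater than $n$, then $W$ contains a vector $z$ such that $\sum z_i^2$ is a positive unit on the set of all orderings.
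\end{lem}

\begin{proof}
The standard form on $F^c$ is anisotropic, so there is an orthogonal projection $\Pi$ onto $W$. It is a symmetric idempotent matrix, so $\Pi_{ii}=\sum_j\Pi_{ij}^2$. Hence its entries are bounded. By Lemma~\ref{modify}(a), they lie in a bounded model $A$ of dimension at most $n$.

The module $\Pi A^c$ is a direct summand of $A^c$ of rank greater than $\dim A$. By Serre's splitting theorem \cite{Ser}, it has a free direct summand of rank one. So there is $z\in W\cap A^c$ with $\sum\lambda_iz_i=1$ for some $\lambda_i\in A$. Then $(\sum\lambda_i^2)(\sum z_i^2)\ge1$ at every ordering, and both factors are bounded.
\end{proof}

\section{Patching and a local-global principle}\label{sec:patching}

The aim of this section is Theorem~\ref{positive}. We first find orthonormal frames over complete local rings. We then approximate these by $n$ frames over $F$, one for each codimension.

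\begin{hyp}\label{hyp}
Let $A$ be a regular bounded model of $F$ of dimension at most $n$. Let $q=\langle a_1,\dots,a_N\rangle$ with $a_i\in A$, and assume that the support of the divisor of $\delta=a_1\cdots a_N$ has strict normal crossings. Let $c\ge1$, and assume that $i_W(q_{F_v})\ge c$ for every real discrete valuation $v$ of $F$. We write $Q$ for the diagonal matrix with entries $a_i$, and $I$ for the $c\times c$ identity matrix.
\end{hyp}

The residue computation in the next lemma is the usual one for normal crossing divisors; compare \cite{HHK}, Proposition~4.8(b), and \cite{CTPS}.

\begin{lem}\label{local}
Under Hypothesis~\ref{hyp}, let $P$ be a prime of $A$ that contains $\delta$ and has real residue field $\kappa$. Let $\wh A_P$ be the completion of the local ring $A_P$. Then there is a matrix $\wh w\in\Mat_{N\times c}(\wh A_P[1/\delta])$ with $\wh w^{\,T}Q\wh w=I$.
\end{lem}

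\begin{proof}
Choose regular parameters $t_1,\dots,t_m$ of $A_P$ such that $\delta$ is a unit times a monomial in them. The same then holds for each $a_i$. Over $A_P[1/\delta]$ we obtain
\[q\cong\perp_S\ t_S\,q_S .\]
Here $S$ runs over the subsets of $\{l : t_l\mid\delta\}$, we write $t_S=\prod_{l\in S}t_l$, and $q_S$ is diagonal with entries in $A_P^\times$. Let $\bar q_S$ be its reduction to $\kappa$.

Let $v$ be the $P$-adic order valuation. It has uniformizer $t_1$ and residue field $\kappa(\tau_2,\dots,\tau_m)$, where the residues $\tau_l$ of $t_l/t_1$ are algebraically independent over $\kappa$. So $v$ is real. The two residue forms of $q$ at $v$ are the sums of the forms $(\prod_{l\in S,\,l\ne1}\tau_l)\,\bar q_S$ over the sets $S$ of even and of odd cardinality. Within each sum, the square-free monomials that occur are distinct. Repeated use of Springer's theorem (\cite{Lam}, VI.1) therefore gives
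\[\sum_S i_W(\bar q_S)=i_W(q_{F_v})\ge c.\]

By Hensel's lemma, $q_S$ splits off $i_W(\bar q_S)$ hyperbolic planes over $\wh A_P$. So $q$ splits off $c$ hyperbolic planes over $\wh A_P[1/\delta]$. Take a vector of value $1$ in each of them.
\end{proof}

At a given ordering, let $\|M\|$ denote the largest absolute value of an entry of a matrix $M$. We say that $w\in\Mat_{N\times c}(F)$ is \emph{good} at that ordering if $\|w^TQw-I\|\le 1/(2c)$.

\begin{prop}\label{cover}
Under Hypothesis~\ref{hyp}, there are $w_1,\dots,w_n\in\Mat_{N\times c}(F)$ and a positive integer $C$ such that, at every ordering, either $|\delta|\ge1/C$ or some $w_j$ is good.
\end{prop}

\begin{proof}
Suppose that $w_1,\dots,w_j$ have been chosen. Let $\mc B_j$ be the set of orderings at which none of them is good; thus $\mc B_0$ consists of all orderings. Define
\[J_j=\{f\in A : |f|^m\le C|\delta|\text{ on }\mc B_j\text{ for some positive integers }m,C\}.\]
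Since the elements of $A$ are bounded, the exponent $m$ can always be increased, and $J_j$ is an ideal. It contains $\delta$. If a sum of squares $\sum f_i^2$ of elements of $A$ lies in $J_j$, then so does each $f_i$. That is, $J_j$ is a real ideal. So it is radical, and its minimal primes have real residue fields (\cite{BCR}, Lemmas~4.1.5 and~4.1.6).

We show by induction that the matrices can be chosen so that every prime containing $J_j$ has height at least $j+1$. This will give $J_n=A$, and the relation $1\in J_n$ is the assertion. The case $j=0$ holds because $\delta\ne0$.

For the inductive step write $J=J_j$. If $J=A$, choose $w_{j+1}$ arbitrarily. Otherwise let $P_1,\dots,P_r$ be the minimal primes of $J$. Choose an exponent $m$ that works for each member of a finite generating set of $J$. Then for every $L\ge1$,
\begin{equation}\label{powers}
\text{each }f\in J^{mL}\text{ satisfies }|f|\le C_f|\delta|^L\text{ on }\mc B_j\text{, for some integer }C_f.
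\end{equation}

Lemma~\ref{local} provides a matrix $\wh w_i$ at each $P_i$. Choose $e\ge 0$ such that $\delta^e\wh w_i$ has entries in $\wh A_{P_i}$ for all $i$, and put $M=m(2e+1)$. Let $S=A\smallsetminus\bigcup P_i$. Since $J$ is radical, $JA_S$ is the Jacobson radical of the semilocal ring $A_S$. So
\[A_S/J^MA_S\cong\prod_i\wh A_{P_i}/P_i^M\wh A_{P_i}.\]
Hence there is a matrix $y$ over $A_S$ with $y\equiv\delta^e\wh w_i$ modulo $P_i^M$ for all $i$. The entries of $y^TQy-\delta^{2e}I$ lie in $J^MA_S$. Choose $g\in S$ that multiplies all of them into $J^M$, and set $w_{j+1}=\delta^{-e}y$. By \eqref{powers}, there is an integer $C$ such that
\[|g|\cdot\|w_{j+1}^TQw_{j+1}-I\|\le C|\delta|\qquad\text{on }\mc B_j.\]
On $\mc B_{j+1}$ the second factor on the left exceeds $1/(2c)$. So $|g|\le2cC|\delta|$ there, and $g\in J_{j+1}$. Also $J\subset J_{j+1}$. Since $g$ lies in no $P_i$, every prime containing $J_{j+1}$ strictly contains some $P_i$. This completes the induction.
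\end{proof}

\begin{thm}[Local-global principle for positive values]\label{positive}
Let $F$ be a real field with a bounded model of dimension at most $n$. Let $q$ be a form over $F$ that is indefinite at every ordering, and suppose that $i_W(q_{F_v})\ge2n+1$ for every real discrete valuation $v$. Then $q$ represents a totally positive element of $F$.
\end{thm}

\begin{proof}
Diagonalize $q$, clear denominators by squares, and apply Lemma~\ref{modify}(b). We may then assume Hypothesis~\ref{hyp} with $c=2n+1$. Take $w_1,\dots,w_n$ and $C$ as in Proposition~\ref{cover}. Let $\mc Y_0$ be the set of orderings at which $|\delta|\ge1/C$, and for $1\le j\le n$ let $\mc Y_j$ be the set at which $w_j$ is good. Every ordering lies in one of these sets. We construct mutually orthogonal vectors $x_0,\dots,x_n\in F^N$ such that $q(x_j)$ is a positive unit on $\mc Y_j$.

The $a_i$ are bounded and have product $\delta$. So $a_i$ is a positive unit on the subset of $\mc Y_0$ where $a_i>0$. These subsets cover $\mc Y_0$ because $q$ is indefinite. Lemma~\ref{partition} now yields $x_0$.

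Suppose that $x_0,\dots,x_{j-1}$ have been found, where $1\le j\le n$. The vectors $z\in F^c$ for which $w_jz$ is orthogonal to all of them form a subspace of dimension at least $c-j\ge n+1$. Choose $z$ in this subspace as in Lemma~\ref{unimodular}, and put $x_j=w_jz$. On $\mc Y_j$ we have
\[\Big|q(x_j)-\sum z_i^2\Big|\le\frac1{2c}\Big(\sum|z_i|\Big)^2\le\frac12\sum z_i^2 .\]
So $q(x_j)$ is a positive unit on $\mc Y_j$.

By orthogonality, $q(\sum h_jx_j)=\sum q(x_j)h_j^2$ for all $h_j\in F$. A second application of Lemma~\ref{partition} makes this positive at every ordering.
\end{proof}

\section{Quadratic forms}\label{sec:forms}

To pass from positive values to isotropic vectors, we use a subform that represents all sums of squares. The following lemma is classical in substance. Arguments of this kind are used to bound the Hasse number in \cite{EP} and \cite{Hof}. We call a form \emph{totally positive} if it is positive definite at every ordering.

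\begin{lem}\label{block}
Let $K$ be a field with $u(K(\sqrt{-1}))\le2^m$, and let $\pi$ be the form $\langle1,\dots,1\rangle$ of dimension $2^m$.
\begin{enumerate}
\item[(a)] The form $\pi$ represents every nonzero sum of squares in $K$.
\item[(b)] Every anisotropic form over $K$ of dimension at least $4^m$ has a subform $e\pi$ with $e\in K^\times$.
\item[(c)] If $K$ is nonreal, then $u(K)\le4^m$.
\item[(d)] If $K$ is real and $\varphi,\psi$ are totally positive forms with $\dim\varphi\ge\dim\psi+4^m$, then $\psi$ is a subform of $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Pfister's theorem; see \cite{Lam}, Section~XI.4.

For (b), put $n_r=(2^r-1)2^m+2^r$, so that $n_0=1$ and $n_m=4^m$. We show by induction on $r$ that an anisotropic form $q$ of dimension at least $n_r$ contains $2^r\times\langle e\rangle$ for some $e$. The case $r=0$ is clear. For $r\ge1$, write
\[q\cong(\langle1,1\rangle\otimes q_1)\perp q_0\]
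with $q_0$ anisotropic over $K(\sqrt{-1})$ (\cite{Lam}, VII.3). Then $\dim q_0\le2^m$. So $q_1$ is anisotropic of dimension at least $(n_r-2^m)/2=n_{r-1}$, and the inductive hypothesis applies to it.

In a nonreal field every element is a sum of squares. So $e\pi$ is universal by (a), and (c) follows from (b).

By (a) and (b), a totally positive form of dimension at least $4^m$ represents every totally positive element. Part (d) follows by splitting off the diagonal entries of $\psi$ one at a time.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a real field with a bounded model of dimension at most $n$, and suppose that $u(F(\sqrt{-1}))\le2^m$. Let $q$ be a form over $F$ of dimension at least $4^m$ that is indefinite at every ordering. If $i_W(q_{F_v})\ge2n+1$ for every real discrete valuation $v$, then $q$ is isotropic.
\end{thm}

\begin{proof}
Suppose that $q$ is anisotropic. The hypotheses are invariant under scaling, so by Lemma~\ref{block}(b) we may assume that $q=\varphi\perp-\pi$. By Theorem~\ref{positive}, there are vectors $x,y$ such that $\varphi(x)-\pi(y)$ is totally positive. Then $\varphi(x)$ is totally positive as well, and so it is a nonzero sum of squares. By Lemma~\ref{block}(a), $\varphi(x)=\pi(y')$ for some $y'$. Thus $(x,y')$ is an isotropic vector, a contradiction.
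\end{proof}

\begin{cor}\label{index}
Let $F$, $n$ and $m$ be as in Theorem~\ref{main}. If the anisotropic part $q_a$ of a form $q$ has dimension at least $4^m$, then
\[\iota(q)-2n\le i_W(q)\le\iota(q).\]
In particular, this holds if the signature of $q$ at some ordering has absolute value at least $4^m$.
\end{cor}

\begin{proof}
We have $\iota(q)=i_W(q)+\iota(q_a)$, and $\iota(q_a)\le2n$ by Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{reals}
Let $F$ be a real field that is finitely generated of transcendence degree $d\ge1$ over a field $k$.
\begin{enumerate}
\item[(a)] If $k=\R$, then Theorem~\ref{main} and Corollary~\ref{index} hold with $n=m=d$, and the assumption of indefiniteness may be omitted.
\item[(b)] If $k=\R((t))$, they hold with $n=m=d+1$.
\item[(c)] If $k=\Q$, then Theorem~\ref{positive} holds with $n=d$.
\end{enumerate}
\end{cor}

\begin{proof}
The values of $n$ come from Example~\ref{models}. The values of $m$ come from the theorems of Tsen and Lang, by which a function field in $d$ variables over $\C$, resp.\ $\C((t))$, is $C_d$, resp.\ $C_{d+1}$.

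Suppose that $k=\R$ and that a diagonal form $q$ is definite at some ordering. By the Artin--Lang theorem, there is a real point of a smooth model at which the entries of $q$ are regular, nonzero and of the same sign. The order valuation at this point is real and discrete, and $q$ is anisotropic over its completion. So the hypothesis at valuations implies indefiniteness.
\end{proof}

\section{Forms with good reduction}\label{sec:good}

We now compute the Witt index exactly for a class of forms over real function fields. We then use the result to show that the error term in Corollary~\ref{index} must grow with $n$.

\begin{notn}
Let $X$ be a connected smooth projective $\R$-variety of dimension $d\ge1$, with $X(\R)\ne\varnothing$ and function field $F$. Let $\mc R(X)\subset F$ be the ring of functions that are regular at all real points. A vector bundle on $X(\R)$ is \emph{algebraic} if it comes from a finitely generated projective $\mc R(X)$-module. By the Stone--Weierstrass theorem, continuous sections of such a bundle can be uniformly approximated by regular ones (see \cite{BCR}, Chapter~12).

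A \emph{modification} of $X$ is a birational morphism $X'\to X$ with $X'$ smooth and projective. Let $V$ be a topological real vector bundle on $X(\R)$, whose rank may vary between components. Its \emph{algebraic rank} $a(V)$ is the largest $r$ such that, on some modification, the pullback of $V$ has a subbundle isomorphic to an algebraic bundle of rank $r$.

If $(E,q)$ is a nondegenerate quadratic space over $\mc R(X)$, the associated topological bundle is an orthogonal sum $E^+\oplus E^-$ of a positive definite and a negative definite bundle. These are unique up to isomorphism.
\end{notn}

\begin{thm}\label{formula}
Let $(E,q)$ be a nondegenerate quadratic space over $\mc R(X)$. Then $i_W(q_F)\le a(E^-)$. Equality holds if $\rk E^+-\rk E^-\ge4^d+d$ at every real point.
\end{thm}

\begin{proof}
Write $E$ as a direct summand of a free module. A totally isotropic $F$-subspace of dimension $r$ defines a rational map from $X$ to a Grassmannian, which becomes a morphism on a modification $X'$. This gives an algebraic subbundle of $E$ of rank $r$ on $X'(\R)$, with totally isotropic fibers. It meets $E^+$ trivially, so it embeds in $E^-$. This proves the inequality.

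Now assume the condition on the signature, and let $r=a(E^-)$. After replacing $X$ by a modification, there is an algebraic bundle $W$ of rank $r$ with a continuous embedding into $E^-$. Approximate the resulting map $W\to E$ by a regular one. This realizes $W$ as an algebraic subbundle of $E$ on which $q$ is negative definite. Let $E'$ be its orthogonal complement.

The positive bundle of $E'$ has the same rank as $E^+$, which is at least $r+4^d+d$. Since $X(\R)$ has dimension $d$, this bundle has $r+4^d$ everywhere independent continuous sections. Regular approximations of these sections span a free submodule of $E'$ on which $q$ is positive definite at every real point.

By Artin's theorem on nonnegative rational functions, it follows that $q_F$ contains $-\psi\perp\varphi$, where $\psi$ and $\varphi$ are totally positive of dimensions $r$ and $r+4^d$. By Lemma~\ref{block}(d), $\psi$ is a subform of $\varphi$. Hence $i_W(q_F)\ge r$.
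\end{proof}

\begin{lem}\label{blowup}
Let $\xi$ be a smooth section of a vector bundle $V$ on an open and closed subset $U$ of $X(\R)$. Suppose that $\xi$ has finitely many zeros, and that its derivative is bijective at each of them. Let $X'$ be the blow-up of $X$ at these points. Let $L$ be the algebraic line bundle of the exceptional divisor, with canonical section $\ell$. Then over $U$ the pullback of $\xi$ equals $\ell y$, where $y$ is a nowhere vanishing continuous section of $V\otimes L^{-1}$.
\end{lem}

\begin{proof}
In local coordinates $x$ at a zero, $\xi=M(x)x$ for a smooth matrix $M$ with $M(0)$ invertible. On the blow-up, the vector $x/\ell$ vanishes nowhere.
\end{proof}

\begin{cor}\label{goodbound}
Suppose that the signature condition of Theorem~\ref{formula} holds, and let $j$ be the least rank of $E^-$ at a real point. Then $j-d+1\le i_W(q_F)\le j$.
\end{cor}

\begin{proof}
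If a bundle has rank at least $d$ everywhere, then a smooth section transverse to the zero section is as in Lemma~\ref{blowup}. So the bundle splits off an algebraic line bundle on a modification. Iterating this gives $a(E^-)\ge j-d+1$.
\end{proof}

Recall that the Hurwitz--Radon number $\rho(j)$ has the following property: there are real $j\times j$ matrices $M_1,\dots,M_{\rho(j)}$ such that $M_1y,\dots,M_{\rho(j)}y$ are linearly independent for every nonzero $y\in\R^j$ (\cite{Lam}, Section~V.5). Moreover $2s\le\rho(2^s)\le 2^s$.

\begin{thm}\label{unbounded}
Let $j=2^s$ with $s\ge1$, let $\Gamma$ be the real elliptic curve $y^2=x^3-x$, and let $F$ be the function field of $X=\PP^j\times\Gamma$. For all sufficiently large $N$, there is an anisotropic form $q$ of dimension $N$ over $F$ whose Witt index is at least $\rho(j)$ over the henselization of $F$ at every nontrivial valuation.
\end{thm}

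\begin{proof}
Here $d=j+1$. Let $\Gamma_0$ and $\Gamma_1$ be the two components of $\Gamma(\R)$. Let $V$ be the bundle on $X(\R)$ that equals $\mc O(1)^{\oplus j}$ over $\Gamma_0$ and is trivial of rank $j$ over $\Gamma_1$.

For large $N$, embed $V$ in the trivial bundle of rank $N$, with orthogonal projection $\Pi$. Approximate the symmetric matrix $1-2\Pi$ by a symmetric matrix with entries in $\mc R(X)$. This gives a nondegenerate form $q$ on $\mc R(X)^N$ with $E^-\cong V$. We assume that $N\ge 2j+4^d+d$.

\smallskip
\emph{The form $q$ is anisotropic over $F$.} By Theorem~\ref{formula}, it suffices to show that $a(V)=0$. Suppose that on a modification $X'$ an algebraic line bundle $L$ embeds in $V$. Since $X'$ is smooth, $L$ comes from a line bundle $\mc L$ on $X'$. For $i=0,1$, let $Y_i$ be the fiber of $X'\to\Gamma$ over a general point of $\Gamma_i$. It is smooth and maps birationally to $\PP^j$.

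Put $l=w_1(L)$ and $h=w_1(\mc O(1))$. The bundle $V\otimes L^{-1}$ has a nowhere vanishing section, so its top Stiefel--Whitney class is zero. As $j$ is a power of $2$, this says that
\[l^j+h^j=(l+h)^j=0\ \text{ on }Y_0(\R),\qquad l^j=0\ \text{ on }Y_1(\R).\]
By \cite{BH}, the value of $l^j$ on $Y_i(\R)$ is the reduction modulo $2$ of the intersection number $(\mc L^j\cdot Y_i)$. That number is the same for the two fibers. For the same reason, $h^j$ has value $1$ on $Y_0(\R)$. This is a contradiction.

\smallskip
\emph{Valuations that are not real.} Let $v$ be such a valuation. The henselization $F^h$ is nonreal, and $F^h(\sqrt{-1})$ is algebraic over $F(\sqrt{-1})$, so it is $C_d$. Thus $u(F^h)\le4^d$ by Lemma~\ref{block}(c). Hence $q$ has Witt index at least $(N-4^d)/2\ge j\ge\rho(j)$ over $F^h$.

\smallskip
\emph{Real valuations.} Let $v$ be real and nontrivial. If $f\in\mc R(X)$, then $C^2-f^2$ is a sum of squares for some positive integer $C$, and therefore $v(f)\ge0$. So $v$ is centered at a nonzero prime of $\mc R(X)$. The residue field $\kappa$ of that prime is real and has transcendence degree at most $j$ over $\R$. By Hensel's lemma, it suffices to show that the reduction of $q$ has Witt index at least $\rho(j)$ over $\kappa$. If $\kappa=\R$, this Witt index is $j$.

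Otherwise, choose a smooth projective model $S$ of $\kappa$ that maps to $X$. By Theorem~\ref{formula} applied to $S$, it suffices to show that the pullback $V_S$ of $V$ has algebraic rank at least $\rho(j)$.

Since $\dim S\le j$, there is a point $p\in\PP^j(\R)$ over which $S\to\PP^j$ is \'etale, possibly with empty fiber. Choose $j$ independent linear forms vanishing at $p$. On the part $U$ of $S(\R)$ lying over $\Gamma_0$, they define a section $\xi$ of $V_S=\mc O(1)^{\oplus j}$ as in Lemma~\ref{blowup}. After blowing up its zeros in $U$, we obtain an algebraic line bundle $L$ and a nowhere vanishing section $y$ of $(\mc O(1)\otimes L^{-1})^{\oplus j}$ over $U$. The sections $M_1y,\dots,M_{\rho(j)}y$ embed $L^{\oplus\rho(j)}$ in $V_S$ over $U$.

Over $\Gamma_1$, the canonical section trivializes $L$, and $V_S$ is trivial of rank $j\ge\rho(j)$. So $L^{\oplus\rho(j)}$ embeds there too. Thus $a(V_S)\ge\rho(j)$.
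\end{proof}

For $d=2^s+1$, the optimal error term in Corollary~\ref{index} for function fields in $d$ variables over $\R$ therefore lies between $2\log_2(d-1)$ and $2d$. The same example has $\rk E^-=d-1$ and Witt index zero, so the lower bound in Corollary~\ref{goodbound} is attained.

\end{document}
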